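\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Haus}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The normal derivative of superlinear ground states]{The normal derivative of the Lane--Emden\\ ground state beyond the linear exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank and Larson proved a sharp lower bound on the $L^2$-norm of the normal derivative of a Lane--Emden ground state in terms of its energy, for exponents $1\le q\le 2$. We show that in every dimension $d\geq 2$ the bound remains valid, with the sharp constant and on all bounded Lipschitz sets, in an interval of superlinear exponents $2<q<q_d$. We also determine the cases of equality for all $1\le q<q_d$. For the remaining subcritical exponents we obtain the bound up to a constant factor.
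\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the boundary behavior of minimizers for
\begin{equation*}
\lambda_q(\Omega):=\inf_{u\in C_0^\infty(\Omega)\setminus\{0\}}\frac{\|\nabla u\|_{L^2(\Omega)}^2}{\|u\|_{L^q(\Omega)}^2}\,,
\end{equation*}
where $\Omega\subset\R^d$, $d\ge2$, is open and non-empty and $1\le q<2^*$. As usual, $2^*=2d/(d-2)$ if $d\ge3$ and $2^*=\infty$ if $d=2$.

For bounded $\Omega$ the infimum is attained in $H^1_0(\Omega)$. By a \emph{ground state} we mean a non-negative minimizer $u$ with $\|u\|_{L^q(\Omega)}=1$. It solves the Lane--Emden equation $-\Delta u=\lambda_q(\Omega)u^{q-1}$. In the superlinear case $q>2$ even a connected set can have several ground states, and our statements apply to each of them. We write $B$ for the unit ball and
\begin{equation*}
\alpha_q:=\bigl(2+d(2/q-1)\bigr)^{-1}\,,\qquad \I(u):=\int_{\partial\Omega}\Bigl(\frac{\partial u}{\partial\nu}\Bigr)^2\,d\Haus^{d-1}\,.
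\end{equation*}

For $1\le q\le2$, Frank and Larson \cite{FL} showed that among Lipschitz sets with a given value of $\lambda_q$ the ball minimizes $\I(u)$. Our main result carries this past the exponent $q=2$ and identifies all minimizers.

\begin{theorem}\label{thm:main}
For every $d\ge2$ there is a $q_d\in(2,2^*)$ with the following property. Let $1\le q<q_d$, let $\Omega\subset\R^d$ be open and bounded with Lipschitz boundary, and let $u$ be a ground state. Then
\begin{equation}\label{eq:main}
\I(u)\ge\frac{\lambda_q(\Omega)^{1+\alpha_q}}{\alpha_q\,\lambda_q(B)^{\alpha_q}}\,.
\end{equation}
For $q\ne2$ equality holds if and only if $\{u>0\}$ is a ball. For $q=2$ it holds if and only if every component of $\{u>0\}$ is a ball.
\end{theorem}

We stress that $q_d$ does not depend on $\Omega$. The proof also gives a remainder term; see \eqref{eq:remainder}. Together with the Faber--Krahn inequality, the theorem yields an isoperimetric inequality.

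\begin{corollary}\label{cor:iso}
In the setting of Theorem~\ref{thm:main}, let $u^*$ be a ground state of a ball with the same measure as $\Omega$. Then $\I(u)\ge\I(u^*)$, with equality only if $\Omega$ is a ball.
\end{corollary}

In \cite{FL}, inequality \eqref{eq:main} is obtained by differentiating a Brunn--Minkowski inequality. We go in the opposite direction and obtain such an inequality, with one summand a ball, for superlinear exponents.

\begin{corollary}\label{cor:BM}
Let $2<q<q_d$ and let $\Omega\subset\R^d$ be open and non-empty. Then, with the convention $0^{-\alpha_q}=\infty$,
\begin{equation*}
\lambda_q(\Omega+tB)^{-\alpha_q}\ge\lambda_q(\Omega)^{-\alpha_q}+t\,\lambda_q(B)^{-\alpha_q}\qquad\text{for all }t>0\,.
\end{equation*}
\end{corollary}

We expect \eqref{eq:main} to hold for all $q<2^*$, but we have not been able to prove this. Our $q_d$ comes from a compactness argument, and we have no explicit value for it. In the full range we can prove the following.

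\begin{theorem}\label{thm:full}
For every $2<q<2^*$ there is a $c_{d,q}>0$ such that \eqref{eq:main}, with its right side multiplied by $c_{d,q}$, holds for all ground states of bounded open Lipschitz sets.
\end{theorem}

Let us describe what was known. For convex sets and $q\in\{1,2\}$, inequality \eqref{eq:main} goes back to \cite{Je,CF,BFL}. The proof for Lipschitz sets and $1\le q\le 2$ in \cite{FL} rests on the Brunn--Minkowski inequalities of Brascamp and Lieb \cite{BL}, Borell \cite{Bo} and Colesanti \cite{Co}. It shows that balls give equality, but does not address the converse. Other lower bounds on the rate of change of $\lambda_q$ under an outward motion of the boundary, based on reverse H\"older inequalities, are in \cite{CFR}.

For $q>2$ the closest results we know are the recent proofs of uniqueness for the Lane--Emden equation in planar convex domains \cite{BCDT,CLPZZ}. By \cite[Proposition~4.1 and Theorem~7.2]{BCDT}, a smooth planar convex set with positive curvature minimizes $\lambda_q$ among convex sets under a certain linear constraint on the support function. Comparison with a disc then gives \eqref{eq:main} for these sets and all $q>2$, although this is not stated there. That argument is two-dimensional and relies on Lin's concavity theorem \cite{Lin}. We know of no earlier proof of \eqref{eq:main} for an exponent $q>2$ that covers non-convex sets or dimensions $d\ge3$.

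There is a reason why the known proofs stop at $q=2$. Let $\Omega$ consist of two distant unit balls and let $u$ be the normalized sum of their ground states. This is a positive solution with $\int|\nabla u|^2\,dx=2^{1-2/q}\lambda_q(B)=:\lambda'$ and $\I(u)=\lambda'/\alpha_q$. For every $q>2$ it violates \eqref{eq:main} with $\lambda'$ in place of $\lambda_q(\Omega)$. Thus for $q>2$ the equation alone is not enough, and minimality has to be used.

\subsection{Outline of proof}

The proof has two ingredients, an exact formula for $\I(u)$ and an estimate for the one term in it that has the wrong sign when $q>2$.

Both sides of \eqref{eq:main} scale in the same way, and neither changes if we discard the components on which $u$ vanishes. We may therefore assume that
\begin{equation}\label{eq:norm}
u>0\ \text{ in }\Omega\qquad\text{and}\qquad\lambda_q(\Omega)=\lambda_q(B)=:\lambda\,,
\end{equation}
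in which case we call $u$ \emph{normalized}. Put $\eps:=(q-2)/2$ and let $U$ be a radial non-increasing ground state of $B$. The functions
\begin{equation*}
x\mapsto e^{\zeta}U\bigl(e^{\eps\zeta}(x-z)\bigr)\,,\qquad z\in\R^d,\ \zeta\in\R\,,
\end{equation*}
solve the same equation as $u$. At each point of $\Omega$ exactly one of them has the same value and gradient as $u$. This defines smooth maps $X\colon\Omega\to B$ and $\zeta\colon\Omega\to\R$ with
\begin{equation}\label{eq:fit}
u=e^\zeta\,U(X)\,,\qquad\nabla u=s\,e^\zeta\,(\nabla U)(X)\,,\qquad s:=e^{\eps\zeta}\,.
\end{equation}
Fitting a family of model solutions in this way is an idea of G\'alvez and Mira \cite{GM,Mi}. It is applied to the Lane--Emden equation in \cite{BCDT,CLPZZ}, where it is combined with a planar index argument. We use it in an integral identity instead.

Let $H$ be the Jacobian of $-U^{-1-\eps}\nabla U$, which is a positive definite matrix by Lemma~\ref{lem:ball}. With $S:=DX-sI$ and, for $q\ne2$, $\gamma:=(s-1)/\eps$, we set
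\begin{equation*}
\D:=\int_\Omega u^{2+\eps}\Tr\bigl(S^\top H(X)S\bigr)\,dx\,,\qquad
\delta:=\int_\Omega u^{q-1}\bigl((x-X)\cdot\nabla u-\gamma u\bigr)\,dx\,.
\end{equation*}

\begin{theorem}\label{thm:id}
Let $1\le q<2^*$ and let $u$ be a normalized ground state of a bounded open Lipschitz set. Then $\D<\infty$ and
\begin{equation*}
\I(u)=\frac{\lambda}{\alpha_q}+\D-(q-2)\lambda\,\delta\,,
\end{equation*}
where the last term is absent if $q=2$.
\end{theorem}

\begin{theorem}\label{thm:delta}
In the setting of Theorem~\ref{thm:id} the following holds.
\begin{enumerate}
\item[(a)] If $q\ne2$, then $\delta\ge0$.
\item[(b)] There is a $q_d\in(2,2^*)$, depending only on $d$, such that $(q-2)\lambda\,\delta\le\frac34\D$ whenever $2<q<q_d$.
\end{enumerate}
\end{theorem}

Part (a) is an infinitesimal Borell--Brascamp--Lieb inequality and settles the range $q<2$. Part (b) is the heart of the paper. The small factor $q-2$ does not make it obvious, since $\delta$ is not bounded by a multiple of $\D$ for general solutions: in the example above $\D=0$ and $\delta>0$. We first show that a sequence of counterexamples splits into copies of $U$, in the spirit of concentration-compactness \cite{Lions}. Minimality then leaves room for only one copy. Near a single copy we bound $\delta$ by terms that are quadratic in the deviation of the fitted parameters.

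\section{Preliminaries}

\subsection{Ground states}

From now on $\Omega$ is open and bounded with Lipschitz boundary, unless stated otherwise. A ground state $u$ is bounded, continuous on $\overline\Omega$ and zero on $\partial\Omega$. On each component it is either identically zero or positive and smooth; see \cite{BF,GT}. We extend $u$ by zero and use the probability measure $d\mu:=u^q\,dx$.

Minimality enters through the first two inequalities of the next lemma.

\begin{lemma}\label{lem:min}
Let $q>2$, let $u$ be normalized, and let $f$ be bounded and locally Lipschitz in $\Omega$ with $u\nabla f\in L^2(\Omega)$. Then
\begin{align}
\int_\Omega u^2|\nabla f|^2\,dx&\ge\lambda\Bigl(\int|f|^q\,d\mu\Bigr)^{2/q}-\lambda\int f^2\,d\mu\,,\label{eq:sob}\\
\int_\Omega u^2|\nabla f|^2\,dx&\ge2\eps\lambda\,\Var_\mu f\,,\label{eq:poin}\\
\int_\Omega f^2|\nabla u|^2\,dx&\le4\int_\Omega u^2|\nabla f|^2\,dx+2\lambda\int f^2\,d\mu\,.\label{eq:hardy}
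\end{align}
Inequality \eqref{eq:poin} also holds for unbounded $f$.
\end{lemma}

\begin{proof}
Both $uf$ and $uf^2$ belong to $H^1_0(\Omega)$. Testing the equation with $uf^2$ gives
\begin{equation*}
\int_\Omega|\nabla(uf)|^2\,dx=\int_\Omega u^2|\nabla f|^2\,dx+\lambda\int f^2\,d\mu\,.
\end{equation*}
The definition of $\lambda_q(\Omega)$ now yields \eqref{eq:sob}, and writing $f\nabla u=\nabla(uf)-u\nabla f$ yields \eqref{eq:hardy}. For \eqref{eq:poin}, apply \eqref{eq:sob} to $1+t(f-\int f\,d\mu)$ and let $t\to0$. Unbounded $f$ are handled by truncation.
\end{proof}

\subsection{The normal derivative}\label{sec:bdry}

For a large fixed $K$ and $x\in\partial\Omega$ let
\begin{equation*}
\Gamma(x):=\{y\in\Omega:|y-x|<K\dist(y,\partial\Omega)\}\,,\qquad N(x):=\sup_{\Gamma(x)}|\nabla u|\,.
\end{equation*}
By the results of Jerison and Kenig \cite{JK} and Verchota \cite{Ve}, we have $N\in L^2(\partial\Omega)$. Moreover, for almost every $x$ the gradient $\nabla u(y)$ has a limit as $y\to x$ in $\Gamma(x)$. This limit is normal to the boundary, and it defines $\partial u/\partial\nu\le0$. The reduction to harmonic functions is explained in \cite[Section~2.2]{FL} and uses only that $\Delta u$ is bounded.

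By \cite[Theorem~1.12]{Ve} there are smooth sets $\Omega_j\Subset\Omega$ exhausting $\Omega$ and homeomorphisms $\Phi_j\colon\partial\Omega\to\partial\Omega_j$ with the following properties. The points $\Phi_j(x)$ tend to $x$ inside an interior cone of fixed opening with vertex $x$. The surface Jacobians of $\Phi_j$ are uniformly bounded and tend to $1$ almost everywhere. The normals at $\Phi_j(x)$ tend to $\nu(x)$ almost everywhere. Hence, if $J$ is a smooth vector field in $\Omega$ with $|J\circ\Phi_j|\le C(1+N)^2$ and $J\circ\Phi_j\to J_0$ almost everywhere, then
\begin{equation}\label{eq:div}
\lim_{j\to\infty}\int_{\Omega_j}\Div J\,dx=\int_{\partial\Omega}J_0\cdot\nu\,d\Haus^{d-1}\,.
\end{equation}

For smooth $Y$, the choice $J=2(Y\cdot\nabla u)\nabla u-(|\nabla u|^2-\frac2q\lambda_q(\Omega)u^q)Y$ gives the Rellich identity
\begin{equation}\label{eq:rellich}
\int_{\partial\Omega}\Bigl(\frac{\partial u}{\partial\nu}\Bigr)^2Y\cdot\nu\,d\Haus^{d-1}=\int_\Omega\Bigl(2\nabla u\cdot DY\nabla u-\bigl(|\nabla u|^2-\tfrac2q\lambda_q(\Omega)u^q\bigr)\Div Y\Bigr)dx\,.
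\end{equation}
For $Y(x)=x$ the right side equals $\lambda_q(\Omega)/\alpha_q$.

\begin{lemma}\label{lem:hess}
Let $u>0$ in $\Omega$. Then $(u|D^2u|)\circ\Phi_j$ is bounded by $C(1+N)^2$, with $C$ independent of $j$, and tends to zero almost everywhere on $\partial\Omega$.
\end{lemma}

\begin{proof}
Let $y=\Phi_j(x)$ and $t=\dist(y,\partial\Omega)$. If $K$ is large enough, then $\Gamma(x)$ contains $B_{t/2}(y)$ and the open segment from $x$ to $y$. In particular $u(y)\le CtN(x)$.

By the interior gradient estimate, $t|\nabla u|\le C$ in $B_{t/2}(y)$. Hence a scale-invariant H\"older norm of $u^{q-1}$ on this ball is bounded. The Schauder estimate, applied to $u$ minus an affine function, gives for every $a\in\R^d$
\begin{equation*}
t\,|D^2u(y)|\le C\sup_{B_{t/2}(y)}|\nabla u-a|+Ct\,.
\end{equation*}
Taking $a=0$ gives the bound. Taking for $a$ the limit of $\nabla u$ at $x$ gives the convergence.
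\end{proof}

\subsection{The ground state of the ball}

We write $U$ also for the radial profile and set
\begin{equation*}
\ell:=-\frac{\nabla U}{U}\,,\qquad P:=U^{-\eps}\ell\,,\qquad H=DP\,.
\end{equation*}
The equation for $U$ is equivalent to
\begin{equation}\label{eq:radial}
-\frac{U'(r)}{r}=\lambda\int_0^1U(rt)^{q-1}t^{d-1}\,dt\,,
\end{equation}
so $U'<0$ on $(0,1]$.

\begin{lemma}\label{lem:ball}
Let $1\le q<2^*$. Then $H\ge\frac\lambda dU(0)^\eps I$, and $P$ is a diffeomorphism of $B$ onto $\R^d$.
\end{lemma}

\begin{proof}
The matrix $H$ has the tangential eigenvalue $|P|/r$ and the radial eigenvalue $A|P|/r$, where
\begin{equation}\label{eq:A}
A:=r\frac{d}{dr}\log|P|=1-d+\frac{\lambda rU^{q-1}}{|U'|}+(1+\eps)\,r|\ell|\,.
\end{equation}
We have $(A-1)r^{d-1}U|U'|=d\,r^{d-1}UU'+\lambda r^dU^q+(1+\eps)r^dU'^2$. This vanishes at $r=0$, and by the equation its derivative is $(2-(d-2)\eps)r^{d-1}U'^2$. The latter is positive because $q<2^*$. Thus $A>1$ on $(0,1)$, and $|P|/r$ increases from its value $\frac\lambda dU(0)^\eps$ at the origin. Finally, $|P|\to\infty$ as $r\to1$.
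\end{proof}

Consequently, \eqref{eq:fit} has the unique solution $X=P^{-1}(-u^{-1-\eps}\nabla u)$, $\zeta=\log(u/U(X))$.

\begin{lemma}\label{lem:unif}
There are $\eps_0,c,C>0$, depending only on $d$, such that for $0<\eps\le\eps_0$ every normalized ground state satisfies $u\le C$, and
\begin{equation*}
\|U\|_{C^2(\overline B)}\le C\,,\qquad|U'(r)|\ge cr\,,\qquad U^\eps H\ge2I\,,\qquad U^\eps H\ge d^{-1}\ell\otimes\ell\,.
\end{equation*}
As $\eps\to0$, we have $\lambda\to\lambda_2(B)$, and $U$ converges in $C^1(\overline B)$ to the ground state $U_0$ for $q=2$.
\end{lemma}

\begin{proof}
A fixed trial function shows that $\lambda\le C$. With $m=\max u$ we have $-\Delta u\le\lambda m^{q-2}u$ in $\R^d$. Hence, for $t=m^{2-q}$,
\begin{equation*}
m\le e^{\lambda}\|e^{t\Delta}u\|_\infty\le e^\lambda t^{-d/(2q)}=e^\lambda m^{d\eps/q}\,.
\end{equation*}
This bounds $m$ when $d\eps/q\le1/2$, and in particular it bounds $U$.

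By \eqref{eq:radial} and the equation, $U$ is bounded in $C^2(\overline B)$. Any limit as $\eps\to0$ is a non-negative $L^2$-normalized eigenfunction, hence equals $U_0$. By \eqref{eq:radial} again, $|U'|/r\to|U_0'|/r>0$ uniformly, so $|U'|\ge cr$.

For $q=2$, formula \eqref{eq:radial} gives
\begin{equation*}
\frac{\lambda_2(B)}{d}\,U_0(r)\le\frac{|U_0'(r)|}{r}<\frac{\lambda_2(B)}{d}\,U_0(0)\qquad\text{for }0<r\le 1\,.
\end{equation*}
Integrating the second inequality shows that $\lambda_2(B)>2d$. By the first one and uniform convergence, $rU/|U'|\le1/2$ for small $\eps$. That is, $|\ell|/r\ge2$.

The eigenvalues of $U^\eps H$ are $|\ell|/r$ and $A|\ell|/r$, so $U^\eps H\ge 2I$. By \eqref{eq:A}, $r|\ell|\le A+d-1\le dA$. Hence the radial eigenvalue is at least $|\ell|^2/d$.
\end{proof}

\section{An identity for the normal derivative}

In this section we prove Theorem~\ref{thm:id}. We write $M=DX$, so that $M_{ij}=\partial_jX_i$, and we evaluate $H$ and $\ell$ at $X$. Differentiating $P(X)=-u^{-1-\eps}\nabla u$ gives
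\begin{equation}\label{eq:D2u}
u\,D^2u=-u^{2+\eps}HM+(1+\eps)\nabla u\otimes\nabla u\,.
\end{equation}
In particular, $HM$ and $HS$ are symmetric. We take the trace in \eqref{eq:D2u} and in the same formula for $U$, for which $M=I$. Using \eqref{eq:fit} we find
\begin{equation}\label{eq:trace}
u^{2+\eps}\Tr(HM)=\lambda u^q+(1+\eps)|\nabla u|^2=u^{2+\eps}s\Tr H\,.
\end{equation}
Thus $\Tr(HS)=0$, and therefore
\begin{equation}\label{eq:square}
\Tr(HM^2)=\Tr(S^\top HS)+s^2\Tr H\,.
\end{equation}
Since $\nabla u=-su\,\ell$, differentiating $\zeta=\log u-\log U(X)$ gives
\begin{equation}\label{eq:zeta}
\nabla\zeta=S^\top\ell=-(su)^{-1}S^\top\nabla u\,.
\end{equation}

Consider the vector field
\begin{equation*}
J:=(X\cdot\nabla u)\nabla u-u\,D^2u\,X-su\nabla u\,.
\end{equation*}
By the equation for $u$,
\begin{equation*}
\Div J=\nabla u\cdot S\nabla u-u\nabla s\cdot\nabla u-u\Tr(D^2u\,M)+\lambda su^q+2\eps\lambda u^{q-1}X\cdot\nabla u\,.
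\end{equation*}
By \eqref{eq:zeta}, $-u\nabla s\cdot\nabla u=\eps\nabla u\cdot S\nabla u$. By \eqref{eq:D2u}--\eqref{eq:square},
\begin{equation*}
-u\Tr(D^2u\,M)=u^{2+\eps}\Tr(S^\top HS)+\lambda su^q-(1+\eps)\nabla u\cdot S\nabla u\,.
\end{equation*}
The terms linear in $S$ cancel, and we are left with
\begin{equation}\label{eq:divJ}
\Div J=u^{2+\eps}\Tr(S^\top HS)+2\lambda\bigl(su^q+\eps u^{q-1}X\cdot\nabla u\bigr)\,.
\end{equation}

To pass to the boundary we note that
\begin{equation}\label{eq:su}
su\le Cu^{1/2}(1+|\nabla u|)\,.
\end{equation}
Indeed, if $\eps\le0$, then $s\le(u/U(0))^\eps$ and $1+\eps\ge1/2$. If $\eps>0$ and $\zeta$ is large, then $U(X)=e^{-\zeta}u$ is small. Hence $|\nabla U(X)|\ge c$, and $s\le C|\nabla u|$ by \eqref{eq:fit}.

By \eqref{eq:su} and Lemma~\ref{lem:hess}, $|J\circ\Phi_j|\le C(1+N)^2$, and the last two terms of $J$ tend to zero at almost every boundary point. Where $\partial u/\partial\nu\ne0$ we have $|P(X)|\to\infty$ and $X\to\nu$. Hence $J_0=(\partial u/\partial\nu)^2\nu$ almost everywhere.

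On the right side of \eqref{eq:divJ}, the first term is non-negative and the others are integrable. Therefore \eqref{eq:div} shows that $\D<\infty$ and
\begin{equation}\label{eq:id2}
\I(u)=\D+2\lambda\int_\Omega\bigl(su^q+\eps u^{q-1}X\cdot\nabla u\bigr)dx\,.
\end{equation}
For $q=2$ this is the assertion. For $q\ne2$ we insert $s=1+\eps\gamma$ and use $\int u^{q-1}x\cdot\nabla u\,dx=-d/q$ and $2(1-d\eps/q)=1/\alpha_q$. \qed

\section{Bounds on \texorpdfstring{$\delta$}{delta}}

\subsection{The lower bound}

We prove Theorem~\ref{thm:delta}(a) by the transport method of Cordero-Erausquin, Nazaret and Villani \cite{CNV}. By \cite{Br,Mc} there is a convex Lipschitz function on $\R^d$ whose gradient $T$ pushes $u^q\,dx$ forward to $U^q\,dx$. It satisfies $u^q=U(T)^q\det DT$ almost everywhere in $\Omega$, where $DT\geq 0$ is the absolutely continuous part of the derivative. The singular part is non-negative, so
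\begin{equation*}
-\int_\Omega T\cdot\nabla u^q\,dx\ge\int\Tr DT\,d\mu\,.
\end{equation*}

For fixed $x\in\Omega$, the function
\begin{equation*}
B\ni y\mapsto-y\cdot\nabla u(x)-u(x)\,\frac{(u(x)/U(y))^\eps-1}{\eps}
\end{equation*}
has Hessian $-u(x)^{1+\eps}H(y)<0$ and a critical point at $X(x)$. Comparing its values at $X(x)$ and $T(x)$, we obtain
\begin{equation*}
\delta\ge\int\Bigl(\frac{\Tr DT-d}{q}-\frac{(\det DT)^{\eps/q}-1}{\eps}\Bigr)d\mu\,.
\end{equation*}
Let $a=(\det DT)^{1/d}$ and $\theta=d\eps/q<1$. Then $\Tr DT\ge da$ and $(a^\theta-1)/\theta\le a-1$, so the integrand is non-negative. \qed

\subsection{The upper bound: basic estimates}

The rest of this section is devoted to Theorem~\ref{thm:delta}(b). If it is false, there is a sequence of normalized ground states with $\eps\to0^+$ and
\begin{equation}\label{eq:contra}
\D<\tfrac83\,\eps\lambda\,\delta\,.
\end{equation}
In particular, $\delta>0$. We suppress the index of the sequence, pass to subsequences freely, and discard finitely many terms when necessary. Limits and the symbol $o(\cdot)$ refer to this sequence. Constants $C$ depend only on $d$, unless we indicate otherwise.

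We describe the fitted model by the parameters
\begin{equation*}
\Psi:=(z,\sigma)\,,\qquad z:=x-X/s\,,\qquad\sigma:=\tfrac2\eps\bigl(\sqrt s-1\bigr)\,.
\end{equation*}
Note that $\zeta\le\sigma\le\gamma=\sigma+\eps\sigma^2/4$. For fixed $L$ we have $s\to1$ and $\zeta-\sigma\to0$ uniformly on $\{|\sigma|\le L\}$. Moreover, since $U+|\nabla U|\ge c$,
\begin{equation}\label{eq:window}
s\ge1-o(1)\quad\text{and}\quad u^2+|\nabla u|^2\ge c_L>0\qquad\text{on }\{\sigma\ge-L\}\,.
\end{equation}

We have $u^{2+\eps}=u^2s\,U(X)^\eps$, $\nabla\sigma=\sqrt s\,\nabla\zeta$ and $Dz=s^{-1}(\eps X\otimes\nabla\zeta-S)$. Thus Lemma~\ref{lem:unif} and \eqref{eq:zeta} give, for every $s_0>0$,
\begin{equation}\label{eq:grad}
\int_\Omega u^2s|S|^2\,dx\le\frac\D2\,,\quad\int_\Omega u^2|\nabla\sigma|^2\,dx\le d\,\D\,,\quad\int_{\{s\ge s_0\}}u^2|Dz|^2\,dx\le\frac{\frac12+C\eps}{s_0^3}\,\D\,,
\end{equation}
where $|\cdot|$ is the Hilbert--Schmidt norm. Since $u^{q-2}/s=u^\eps U(X)^\eps\le C$, the Cauchy--Schwarz inequality also gives
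\begin{equation}\label{eq:S}
\int_E|S|\,d\mu\le C\sqrt{\D\,\mu(E)}\qquad\text{for measurable }E\subset\Omega\,.
\end{equation}

Let $h:=u^{q-1}((x-X)\cdot\nabla u-\gamma u)$ be the integrand of $\delta$, and note that $\Div X-d=\Tr S+d\eps\gamma$. For $f$ as in Lemma~\ref{lem:min}, integration by parts yields
\begin{equation}\label{eq:parts}
\int_\Omega fh\,dx=\frac1q\int\bigl(f\Tr S+(X-x)\cdot\nabla f\bigr)d\mu-\Bigl(1-\frac{d\eps}{q}\Bigr)\int f\gamma\,d\mu\,.
\end{equation}

The next lemma lets us use the ordinary Poincar\'e inequality on a ball, although the ball need not be contained in $\Omega$.

\begin{lemma}\label{lem:loc}
Fix $\Psi_*=(z_*,\sigma_*)$, $0<R<1$ and $0<r\le(1-R)/8$. Let $k$ be a Lipschitz function on $\R^{d+1}$ that vanishes outside the ball of radius $2r$ around $\Psi_*$. Then $k(\Psi)$, extended by zero outside $\Omega$, belongs to $H^1(B_R(z_*))$, and
\begin{equation*}
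\int_{B_R(z_*)}|\nabla k(\Psi)|^2\,dx\le C_{k,R,\Psi_*}\,\D\,.
\end{equation*}
\end{lemma}

\begin{proof}
If $x\in\Omega\cap B_R(z_*)$ and $|\Psi(x)-\Psi_*|\le2r$, then $s=1+o(1)$ and $|X|=s|x-z|\le(1+R)/2$. Hence $u(x)=e^\zeta U(X)$ is bounded below by a positive constant. It follows that $k(\Psi)$ vanishes near $\partial\Omega$ in $B_R(z_*)$, and \eqref{eq:grad} gives the bound.
\end{proof}

\subsection{A priori bounds}

We translate so that $\mu$ has its barycenter at the origin, and set $\Lambda:=\int(1+|x|^2)\,d\mu$. We claim that
\begin{equation}\label{eq:apriori}
\Lambda+\delta\le C\,,\qquad\int\sigma^2\,d\mu\le C\delta\,,\qquad\Bigl|\int\sigma\,d\mu\Bigr|\le C\bigl(\delta+\sqrt\D\bigr)\,.
\end{equation}
By \eqref{eq:contra}, this implies $\D\le C\eps$.

Let $m=2-1/d$. For small $\eps$ the exponent $2m/(q-m)$ stays above $d+1$, so H\"older's inequality gives $\int u^m\,dx\le C\Lambda$. Let $\chi$ be a Lipschitz function with values in $[0,1]$ that equals $0$ on $[0,\frac14]$ and $1$ on $[\frac12,\infty)$. Put $\tilde z:=x-\chi(s)X/s$. Then $|\tilde z-x|\le4$ and
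\begin{equation*}
D\tilde z=\chi(s)Dz+(1-\chi(s))I-\eps\chi'(s)\,X\otimes\nabla\zeta\,.
\end{equation*}
On $\{s\le\frac12\}$ we have $u\le C2^{-1/\eps}$. Hence, by \eqref{eq:grad},
\begin{equation*}
\int_\Omega u^2|D\tilde z|^2\,dx\le C\D+C\int_{\{s\le1/2\}}u^2\,dx\le C\D+C2^{-1/(d\eps)}\Lambda\,.
\end{equation*}
Applying \eqref{eq:poin} to the components of $\tilde z$, we get $\Lambda\le C+C\D/\eps+o(1)\Lambda$. By \eqref{eq:contra}, $\Lambda\le C(1+\delta)$.

Next, $\gamma\ge\sigma\ge\log u-C$, and by Jensen's inequality
\begin{equation*}
-(q-m)\int\log u\,d\mu\le\log\int_\Omega u^m\,dx\le\log(C\Lambda)\,.
\end{equation*}
Thus \eqref{eq:parts} with $f=1$ and \eqref{eq:S} give
\begin{equation*}
\delta\le C\sqrt\D+C+C\log\Lambda\le C\sqrt{\eps\delta}+C+C\log(1+\delta)\,.
\end{equation*}
Therefore $\delta$ and $\Lambda$ are bounded.

Equation \eqref{eq:parts} with $f=1$ also shows that $|\int\gamma\,d\mu|\le C(\delta+\sqrt\D)$. The mean $\bar\sigma:=\int\sigma\,d\mu$ lies between $\int\log u\,d\mu-C$ and $\int\gamma\,d\mu$, so it is bounded. By \eqref{eq:poin}, \eqref{eq:grad} and \eqref{eq:contra}, $\Var_\mu\sigma\le C\D/\eps\le C\delta$. Since $\int\gamma\,d\mu=\bar\sigma+\frac\eps4(\bar\sigma^2+\Var_\mu\sigma)$, the remaining bounds in \eqref{eq:apriori} follow.

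\subsection{Splitting into balls}

By \eqref{eq:apriori} and $|x-z|\le1/s$, the laws of $(x,z,\sigma)$ under $\mu$ are tight. Let $\Pi$ be their weak limit.

We first show that $|x-z|<1$ holds $\Pi$-almost everywhere. We have
\begin{equation*}
\int s^2|\ell(X)|^2\,d\mu=\int_\Omega u^{q-2}|\nabla u|^2\,dx\le C\,,
\end{equation*}
and $|\ell(X)|\ge c/(1-|X|)$ for $|X|\ge\frac12$. Since $s\to1$ in $\mu$-measure, $\mu(\{|X|>1-\eta\})\le C\eta^2+o(1)$ for every $0<\eta\le\frac12$. As $X=s(x-z)$, the assertion follows.

Let $(x_*,z_*,\sigma_*)$ be a point in the support of $\Pi$ with $|x_*-z_*|<1$, and put $\Psi_*=(z_*,\sigma_*)$. Choose $R\in(|x_*-z_*|,1)$ and apply Lemma~\ref{lem:loc} to $k=(2r-|\cdot-\Psi_*|)_+$. Since $\D\to0$, the function $k(\Psi)$ minus its mean tends to zero in $L^2(B_R(z_*))$.

On the other hand, the set $\{x\in B_R(z_*):k(\Psi)>r\}$ has $\mu$-measure bounded away from zero. Since $u\le C$, the same is true of its Lebesgue measure. So the mean is at least $r-o(1)$, and the measure of $\{x\in B_R(z_*):k(\Psi)=0\}$ tends to zero. We may take $r$ arbitrarily small and $R$ arbitrarily close to $1$. Hence $|B_1(z_*)\setminus\Omega|\to0$ and
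\begin{equation*}
\Psi\to\Psi_*\,,\qquad u\to e^{\sigma_*}U_0(\cdot-z_*)\qquad\text{in measure on }B_1(z_*)\,.
\end{equation*}

It follows that different points $\Psi_*$ arising in this way have disjoint balls $B_1(z_*)$. We can thus list them as a finite or infinite sequence $\Psi_j=(z_j,\sigma_j)$, with $|z_i-z_j|\ge2$ for $i\ne j$. Under $\Pi$, the variable $\Psi$ takes the value $\Psi_j$ with probability $\theta_j:=e^{2\sigma_j}$, and $\sum_j\theta_j=1$. By \eqref{eq:parts} with $f=1$, \eqref{eq:S} and the bound on $\int\sigma^2\,d\mu$,
\begin{equation}\label{eq:entropy}
\delta\to-\int\sigma\,d\Pi=\frac{\mathcal E}{2}\,,\qquad\text{where}\quad\mathcal E:=\sum_j\theta_j\log\frac1{\theta_j}<\infty\,.
\end{equation}

\subsection{There is only one ball}

Fix a finite set $\mathcal J$ of indices and an $L\ge 2$ with $\sigma_j>-L$ for all $j\in\mathcal J$. Let $\chi_L$ equal $0$ on $(-\infty,-2L]$ and $1$ on $[-L,\infty)$, and be linear in between. For $j\in\mathcal J$ we use the trial function
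\begin{equation*}
f_j:=(1-|z-z_j|)_+\,\chi_L(\sigma)\,.
\end{equation*}
Under $\Pi$ it equals the indicator function of $\{\Psi=\Psi_j\}$ almost everywhere. Hence $m_j:=\int f_j^q\,d\mu\to\theta_j$ and
\begin{equation*}
\int(f_j^2-f_j^q)\,d\mu\le2\eps\int f_j^2\log\frac1{f_j}\,d\mu=o(\eps)\,.
\end{equation*}
Since $m_j^{2/q}-m_j\ge\frac{2\eps}{q}m_j\log\frac1{m_j}$, inequality \eqref{eq:sob} yields
\begin{equation*}
\int_\Omega u^2|\nabla f_j|^2\,dx\ge\eps\lambda\Bigl(\theta_j\log\frac1{\theta_j}-o(1)\Bigr)\,.
\end{equation*}

The sets $\{f_j>0\}$ are disjoint and contained in $\{\sigma\ge-2L\}$, and $|\nabla f_j|\le|Dz|+|\nabla\sigma|/L$. By \eqref{eq:window} and \eqref{eq:grad},
\begin{equation*}
\sum_{j\in\mathcal J}\int_\Omega u^2|\nabla f_j|^2\,dx\le\Bigl(\frac1{\sqrt2}+\frac{\sqrt d}{L}+o(1)\Bigr)^2\D\,.
\end{equation*}
Combining these bounds with \eqref{eq:contra} and \eqref{eq:entropy}, we obtain
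\begin{equation*}
\sum_{j\in\mathcal J}\theta_j\log\frac1{\theta_j}\le\Bigl(\frac1{\sqrt2}+\frac{\sqrt d}{L}\Bigr)^2\,\frac43\,\mathcal E\,.
\end{equation*}
We let $L\to\infty$ and then exhaust the index set, and find $\mathcal E\le\frac23\mathcal E$.

So $\mathcal E=0$. There is a single point $\Psi_1$, it has $\sigma_1=0$, and after a translation $z_1=0$. In summary,
\begin{equation}\label{eq:one}
\delta\to0\,,\qquad\Psi\to0\ \text{ and }\ u\to U_0\ \text{ in measure on }B\,,\qquad\mu(\R^d\setminus B)\to0\,.
\end{equation}

\subsection{A quadratic estimate near one ball}

Fix $L\ge2$. We claim that, after a further translation, $\rho:=\min\{|\Psi|,1\}$ satisfies
\begin{equation}\label{eq:quad}
\int_{\{\sigma\ge-L\}}\rho^2\,dx\le C_L(\D+\delta^2)=o(\delta)\,.
\end{equation}
The last equality follows from \eqref{eq:contra} and \eqref{eq:one}.

If $f$ is as in Lemma~\ref{lem:min} and vanishes on $\{\sigma\le-2L\}$, then \eqref{eq:hardy} and \eqref{eq:window} give
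\begin{equation*}
\int_\Omega f^2\,dx\le C_L\int_\Omega u^2\bigl(|\nabla f|^2+f^2\bigr)dx\,.
\end{equation*}
Since $-\Delta u\le C$ in $\R^d$, the value $u(x)$ exceeds the average of $u$ over $B_t(x)$ by at most $Ct^2$. Together with \eqref{eq:one}, this shows that for every $\eta>0$ there is an $R<1$ such that eventually $u\le\eta$ outside $B_R$. We choose $\eta$ with $C_L\eta^2\le\frac12$ and absorb the contribution from outside $B_R$. This gives
\begin{equation}\label{eq:extend}
\int_\Omega f^2\,dx\le C_L\int_\Omega u^2|\nabla f|^2\,dx+C_L\int_{\Omega\cap B_R}f^2\,dx\,.
\end{equation}

Let $r=(1-R)/8$. Choose a Lipschitz function $0\le k\le1$ on $\R^{d+1}$ that equals $1$ on the ball of radius $r$ around the origin and vanishes outside the ball of radius $2r$. By \eqref{eq:one}, $k(\Psi)=1$ on at least half of $B_R$, and the mean $\Psi_0=(z_0,\sigma_0)$ of $k(\Psi)\Psi$ over $B_R$ tends to zero. Lemma~\ref{lem:loc} and the Poincar\'e inequality give
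\begin{equation*}
\int_{B_R}\Bigl((1-k(\Psi))^2+|k(\Psi)\Psi-\Psi_0|^2\Bigr)dx\le C_L\D\,.
\end{equation*}
The function $\rho_0:=\min\{|\Psi-\Psi_0|,1\}$ is bounded by $1-k(\Psi)+|k(\Psi)\Psi-\Psi_0|$. Therefore \eqref{eq:extend} with $f=\rho_0\chi_L(\sigma)$, together with \eqref{eq:grad}, yields
\begin{equation}\label{eq:rho0}
\int_{\{\sigma\ge-L\}}\rho_0^2\,dx\le C_L\D\,.
\end{equation}

It remains to estimate $\sigma_0$. Since $|\sigma_0|\le1$, we have $|\sigma-\sigma_0|\le3\rho_0$ where $|\sigma|\le2$, and $|\sigma-\sigma_0|\le\sigma^2$ elsewhere. By \eqref{eq:apriori} and \eqref{eq:rho0},
\begin{equation*}
|\sigma_0|\le|\bar\sigma|+\int|\sigma-\sigma_0|\,d\mu\le C_L\bigl(\sqrt\D+\delta\bigr)\,.
\end{equation*}
We translate so that $z_0=0$; this does not change $\D$ or $\delta$. Then $\rho\le\rho_0+|\sigma_0|$. The set $\{\sigma\ge-L\}$ has measure at most $C_L$, by \eqref{eq:window} and $\int(u^q+|\nabla u|^2)\,dx=1+\lambda$. This proves \eqref{eq:quad}.

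\subsection{Proof of Theorem~\ref{thm:delta}(b)}

We now compare the normalizations of $u$ and $U$. Because $q\ge2$, the function $W:=U^q$, extended by zero, is bounded in $C^{1,1}(\R^d)$ uniformly in $\eps$.

On $\{|\Psi|\le1\}$ the functions $u$ and $\nabla u$ are bounded, and $|\zeta|+|s-1|+|x-X|\le C\rho$. On this set \eqref{eq:fit} gives
\begin{equation*}
W(X)=e^{-q\zeta}u^q\ge(1-q\gamma)u^q\,,\qquad(\nabla W)(X)=q\,e^{-q\zeta}s^{-1}u^{q-1}\nabla u=q\,u^{q-1}\nabla u+O(\rho)\,.
\end{equation*}
A Taylor expansion of $W$ at $X$ therefore yields
\begin{equation*}
W(x)\ge u^q+q\,h-C\rho^2\qquad\text{on }\{|\Psi|\le1\}\,.
\end{equation*}

Let $0\le\varphi\le1$ be a fixed Lipschitz function of $\Psi$ that equals $1$ for $|\Psi|\le\frac12$ and $0$ for $|\Psi|\ge1$. Put $E:=\{|\Psi|\ge\frac12\}$. We multiply the last inequality by $\varphi$ and integrate. Since $\int_\Omega\varphi W\,dx\le1=\int d\mu$, we get
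\begin{equation*}
q\int_\Omega\varphi h\,dx\le\mu(E)+C\int_{\{|\Psi|\le1\}}\rho^2\,dx\,.
\end{equation*}

For the remaining part of $\delta$ we use \eqref{eq:parts} with $f=1-\varphi$. The gradient of $\varphi$ vanishes outside $E\cap\{|\Psi|\le1\}$, and on that set $|x-X|\le C$. With $\sigma_-=\max\{-\sigma,0\}$, the estimates \eqref{eq:grad}, \eqref{eq:S} and $\gamma\ge\sigma$ give
\begin{equation*}
\int_\Omega(1-\varphi)h\,dx\le C\sqrt{\D\,\mu(E)}+\int_E\sigma_-\,d\mu\,.
\end{equation*}
Adding the two bounds, we find
\begin{equation*}
\delta\le C\D+C\int_{\{|\Psi|\le1\}}\rho^2\,dx+C\int_E(1+\sigma_-)\,d\mu\,,
\end{equation*}
with $C$ independent of $L$.

The first two terms are $o(\delta)$ by \eqref{eq:contra} and \eqref{eq:quad}. So is the part of the last integral over $\{\sigma\ge-L\}$, since $\rho\ge\frac12$ on $E$ and $u\le C$. On $\{\sigma<-L\}$ we have $1+\sigma_-\le2\sigma^2/L$, and we apply \eqref{eq:apriori}. Altogether,
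\begin{equation*}
\delta\le o(\delta)+\frac{C}{L}\,\delta\,.
\end{equation*}
Choosing $L>2C$ contradicts $\delta>0$. \qed

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume \eqref{eq:norm}. By Theorems~\ref{thm:id} and~\ref{thm:delta},
\begin{equation}\label{eq:remainder}
\I(u)-\frac{\lambda}{\alpha_q}\ge\begin{cases}\D&\text{if }1\le q\le2\,,\\ \frac14\D&\text{if }2<q<q_d\,.\end{cases}
\end{equation}
This proves \eqref{eq:main}.

Suppose that equality holds. Then $\D=0$ and, if $q\ne2$, also $\delta=0$. Thus $S=0$. By \eqref{eq:zeta}, on each component of $\Omega$ the functions $\zeta$ and $x-X/s$ are constants $\zeta_j$ and $z_j$. On that component $u=e^{\zeta_j}U(s_j(\cdot-z_j))$ with $s_j=e^{\eps\zeta_j}$. Since $u$ vanishes on its boundary, the component is the ball $B_{1/s_j}(z_j)$. This is the assertion for $q=2$.

For $q\ne2$, the $j$-th component has $\mu$-measure $\theta_j=e^{(q-d\eps)\zeta_j}$, and integration by parts gives
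\begin{equation*}
\delta=-\Bigl(1-\frac{d\eps}{q}\Bigr)\sum_j\theta_j\,\frac{e^{\eps\zeta_j}-1}{\eps}\,.
\end{equation*}
If there were two or more components, then all $\zeta_j$ would be negative, and hence $\delta>0$. So $\Omega$ is a ball.

Conversely, under the stated conditions and \eqref{eq:norm}, each component is a unit ball. Identity \eqref{eq:rellich}, with $Y=x-z_j$ near the $j$-th ball, gives $\I(u)=\lambda/\alpha_q$. \qed

\subsection{Proof of the corollaries}

Let $\Omega^*$ be a ball with the same measure as $\Omega$. Corollary~\ref{cor:iso} follows from \eqref{eq:main}, its equality case for $\Omega^*$, and the rearrangement inequality $\lambda_q(\Omega)\ge\lambda_q(\Omega^*)$. If equality holds, then by Theorem~\ref{thm:main} some component of $\Omega$ is a ball whose value of $\lambda_q$ is $\lambda_q(\Omega)=\lambda_q(\Omega^*)$. This ball has the same measure as $\Omega$, and so it is all of $\Omega$.

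We turn to Corollary~\ref{cor:BM}. Let first $\Omega$ be bounded and Lipschitz with ground state $u$, and let $Y\in C_0^\infty(\R^d;\R^d)$ satisfy $|Y|<1$. As in \cite{FL}, we use $u\circ(\mathrm{id}+tY)^{-1}$ as a trial function on $\Omega+tB$ for small $t>0$. Changing variables and using \eqref{eq:rellich}, we get
\begin{equation*}
\lambda_q(\Omega+tB)\le\lambda_q(\Omega)-t\int_{\partial\Omega}\Bigl(\frac{\partial u}{\partial\nu}\Bigr)^2Y\cdot\nu\,d\Haus^{d-1}+o(t)\,.
\end{equation*}
The supremum of the integral over all such $Y$ is $\I(u)$. By \eqref{eq:main}, the lower right derivative of $t\mapsto\lambda_q(\Omega+tB)^{-\alpha_q}$ at $t=0$ is therefore at least $\lambda_q(B)^{-\alpha_q}$.

Next, let $F\subset\R^d$ be finite and non-empty. We claim that $F+tB$ is Lipschitz for all but finitely many $t>0$. For a boundary point $x$, let $F_x$ be the set of points of $F$ at distance $t$ from $x$. If $x$ is not in the convex hull of $F_x$, there is a direction $e$ with $e\cdot(x-a)>0$ for all $a\in F_x$. Near $x$ the set is then the subgraph, in this direction, of a maximum of finitely many smooth functions. Otherwise $x$ is the only point in the affine hull of $F_x$ that is equidistant from all points of $F_x$. This leaves finitely many possibilities for $x$, and hence for $t$.

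Thus the non-decreasing function $t\mapsto\lambda_q(F+tB)^{-\alpha_q}$ has derivative at least $\lambda_q(B)^{-\alpha_q}$ almost everywhere. Integration proves the corollary for all sets of the form $F+rB$.

Finally, for an arbitrary open set $\Omega$ and $\phi\in C_0^\infty(\Omega)$, there are $F$ and $r$ with $\supp\phi\subset F+rB\subset\Omega$. The general case follows from domain monotonicity by optimizing over $\phi$. \qed

\subsection{Proof of Theorem~\ref{thm:full}}

Assume \eqref{eq:norm}, and put $b=\frac\lambda dU(0)^\eps$ and $p=-u^{-1-\eps}\nabla u$. The Hessian of $U^{-\eps}$ is $\eps H\ge\eps bI$ by Lemma~\ref{lem:ball}, so $U(X)^{-\eps}\ge U(0)^{-\eps}+\frac{\eps b}{2}|X|^2$. Hence
\begin{equation*}
su^q+\eps u^{q-1}X\cdot\nabla u=u^{q+\eps}\bigl(U(X)^{-\eps}-\eps X\cdot p\bigr)\ge u^{q+\eps}\Bigl(U(0)^{-\eps}-\frac{\eps}{2b}|p|^2\Bigr)\,.
\end{equation*}
Testing the equation with $u^{1+\eps}$ shows that $\int u^{q+\eps}|p|^2\,dx=\frac{\lambda}{1+\eps}\int u^{q+\eps}\,dx$. Therefore \eqref{eq:id2} gives
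\begin{equation*}
\I(u)\ge\frac{\lambda}{\alpha_q}\,U(0)^{-\eps}\int_\Omega u^{q+\eps}\,dx\,.
\end{equation*}
By H\"older's inequality and $\int u^q\,dx=1$,
\begin{equation*}
\int_\Omega u^{q+\eps}\,dx\ge\Bigl(\int_\Omega u^2\,dx\Bigr)^{-1/2}\ge\Bigl(\frac{\lambda_2(\Omega)}{\lambda}\Bigr)^{1/2}\,.
\end{equation*}

It remains to bound $\lambda_2(\Omega)$ from below, which is a standard localization argument. Choose smooth functions $\chi_j$, supported in cubes of side $t$, with $\sum_j\chi_j^2=1$ and $\sum_j|\nabla\chi_j|^2\le Ct^{-2}$. For $\phi\in C_0^\infty(\Omega)$,
\begin{equation*}
\|\nabla\phi\|_2^2+Ct^{-2}\|\phi\|_2^2\ge\sum_j\|\nabla(\chi_j\phi)\|_2^2\ge\lambda\sum_j\|\chi_j\phi\|_q^2\ge\lambda\,t^{-d(1-2/q)}\|\phi\|_2^2\,.
\end{equation*}
Since $d(1-2/q)<2$, a sufficiently large $t$ gives a positive lower bound on $\lambda_2(\Omega)$ that depends only on $d$ and $q$. \qed

\end{document}
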